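\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\AX}{\mathsf{AX}_4}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\pow}{\mathcal P}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\tup}[1]{\langle#1\rangle}
\DeclareMathOperator{\cf}{cf}
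\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\hgt}{ht}

\title{Easton's theorem with Dependent Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E25; Secondary 03E35, 03E10}
\keywords{Dependent Choice, symmetric extensions, Easton's theorem, singular cardinals}

\begin{document}
\begin{abstract}
Let $\theta(\kappa)$ be the least non-zero ordinal which is not an image of $\pow(\kappa)$. Fernengel and Koepke showed that in $\ZF$ this function obeys only the trivial rules, and that in $\ZF+\DC$ it can be prescribed on any \emph{set} of uncountable cardinals. We prove that in $\ZF+\DC$ it can be prescribed on all infinite cardinals at once, regular and singular alike, subject only to necessary restrictions. Cofinalities are preserved and no large cardinals are used. We obtain similar theorems for $\DC_{<\delta}$ and for Shelah's axiom $\AX$. The proof adapts the two-step construction in Karagila's version of the Morris model.
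\end{abstract}
\maketitle

\section{Introduction}
In 1970 Easton published his theorem that the powers of regular cardinals are constrained only by monotonicity and by K\"onig's lemma \cite{Easton}. Singular cardinals turned out to be different. Silver proved that $\GCH$ cannot fail for the first time at a singular cardinal of uncountable cofinality \cite{Silver}, and by Jensen's covering theorem a failure at any singular strong limit requires large cardinals. Without choice $\pow(\kappa)$ need not be well-orderable, and its size is commonly measured by
\[\theta(\kappa)=\min\{\alpha>0\mid\text{there is no surjection from }\pow(\kappa)\text{ onto }\alpha\}.\]
In $\ZFC$ we have $\theta(\kappa)=(2^\kappa)^+$, so $\GCH$ says that $\theta(\kappa)=\kappa^{++}$.

Gitik and Koepke \cite{GK} discovered that in $\ZF$ one can make $\theta(\aleph_\omega)$ arbitrarily large without large cardinals, while keeping the earlier values small. Fernengel and Koepke then proved two analogues of Easton's theorem. In \cite{FK1} they realise any monotone function $F$ with $F(\kappa)\geq\kappa^{++}$ as the function $\theta$ of a model of $\ZF$. That construction depends on finite supports and does not give Dependent Choice. In \cite{FK2} they obtain $\DC$, together with Shelah's axiom $\AX$ from \cite{Shelah}, which says that $[\lambda]^{\aleph_0}$ is well-orderable for every ordinal $\lambda$. There, however, only a set of uncountable cardinals is controlled. This left open whether a full Easton theorem holds in $\ZF+\DC$, and to our knowledge the problem has remained open. We solve it.

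\begin{theorem*}
Assume $\ZFC+\GCH$, and let $F$ be a class function from the infinite cardinals to the cardinals. The following are equivalent.
\begin{enumerate}
\item There is an extension with the same cardinals and cofinalities which satisfies $\ZF+\DC$, and in which $\theta(\kappa)=F(\kappa)$ for every infinite $\kappa$.
\item $F$ is non-decreasing, $F(\kappa)\geq\kappa^{++}$ for all $\kappa$, and no value of $F$ has countable cofinality or is the successor of a cardinal of countable cofinality.
\end{enumerate}
\end{theorem*}

The difficulty with a proper class is that new subsets of a singular cardinal come with new initial segments. One cannot reserve for each singular cardinal a private cofinal set on which to put them, so the subsets of a fixed cardinal have to serve a proper class of larger ones. They must do so without revealing anything about the long surjections which are added higher up.

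Our solution comes from Karagila's proof of Morris' theorem \cite{Morris}. There one first adds generic sets arranged in levels. One then adds branches through the levels, sorted into as many blocks as desired. The conditions of the second step promise that branches are eventually disjoint. This allows the automorphisms of the \emph{first} step to make conditions of the second step compatible, so the second step adds no sets of ordinals. In our setting the levels are cardinals, and a branch through the levels up to $\kappa$ codes a subset of $\kappa$. We express the promise by a side condition, which survives infinite unions and applies to branches of all heights at once. As the levels are shared, the construction is not a product of local ones. The preservation theorems of \cite{Morris} therefore do not apply, and we verify $\ZF$ directly.

Assembling subsets of a singular cardinal from a small stock of Cohen subsets of smaller cardinals is an idea of \cite{GK}, which is also behind \cite{FK1,FK2}. Karagila and Schlicht \cite{KS} showed that a generic surjection from Cohen's Dedekind-finite set onto an ordinal adds no sets of ordinals. The general phenomenon is studied under the name \emph{upwards homogeneity} in \cite{RSW}.

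\subsection{In this paper}
After some preliminaries, which include the easy direction of the theorem, we describe the forcing and prove its homogeneity. We then show that the resulting class satisfies $\ZF$, and we compute $\theta$ in it. Dependent Choice is treated next, together with the versions for $\DC_{<\delta}$ and $\AX$. We end by discussing how much more choice one could hope to keep.

\section{Preliminaries}
The ground model $V$ is a countable transitive model of $\ZFC+\GCH$, and classes are definable over $V$ with parameters. As usual, this yields consistency results relative to $\ZFC$. We write $q\leq p$ when $q$ is the stronger condition. A forcing is \emph{$\lambda$-closed} if descending sequences of length less than $\lambda$ have lower bounds. We use Easton's lemma \cite[Lemma~15.19]{Jech}: if $\PP$ is $\lambda^+$-c.c.\ and $\QQ$ is $\lambda^+$-closed, then every function from $\lambda$ to $V$ in an extension by $\PP\times\QQ$ lies in the extension by $\PP$.

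The principle $\DC_\lambda$ says that if $R$ relates every member of $X^{<\lambda}$ to some member of $X$, then there is $s\colon\lambda\to X$ with $s\restriction i\mathrel{R}s(i)$ for all $i<\lambda$. It implies choice for families indexed by $\lambda$. We write $\DC$ for $\DC_\omega$, and $\DC_{<\delta}$ for the assertion that $\DC_\lambda$ holds for all infinite cardinals $\lambda<\delta$.

Fix an infinite regular cardinal $\nu$ and some $\delta\in\{\nu,\nu^+\}$. We will control $\theta$ from $\nu$ upwards and preserve $\DC_{<\delta}$. The theorem in the introduction is the case $\nu=\omega$, $\delta=\omega_1$.

\begin{definition}\label{def:admissible}
A class function $F$ from the cardinals $\kappa\geq\nu$ to the cardinals is \emph{admissible} if it is non-decreasing, $F(\kappa)\geq\kappa^{++}$ for all $\kappa$, and no value of $F$ has cofinality less than $\delta$ or is the successor of a cardinal of cofinality less than $\delta$.
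\end{definition}

By $\GCH$, if $F$ is admissible and $\rho<F(\kappa)$ is a cardinal, then $\rho^{<\delta}<F(\kappa)$. For $\DC$ these are the restrictions which appear in \cite{FK2}, and they cannot be avoided.

\begin{proposition}\label{prop:necessary}
Let $N\supseteq V$ be a model of $\ZF+\DC_{<\delta}$ with the same cardinals and cofinalities, and suppose that $\theta^N(\kappa)=F(\kappa)$ for all $\kappa\geq\nu$. Then $F$ is admissible.
\end{proposition}
\begin{proof}
Work in $N$. Monotonicity is clear, and order types give a surjection from $\pow(\kappa\times\kappa)$ onto $\kappa^+$. Let $\lambda<\delta$ be infinite, so that $\lambda\leq\kappa$. If $\cf\theta(\kappa)=\lambda$, choose surjections from $\pow(\kappa)$ onto the members of a cofinal $\lambda$-sequence. They combine to map $\lambda\times\pow(\kappa)$, and hence $\pow(\kappa)$, onto $\theta(\kappa)$, which is absurd. Suppose that $\theta(\kappa)=\mu^+$ with $\cf\mu=\lambda$. By choice for $\lambda$-indexed families, $\pow(\kappa)^\lambda$ maps onto ${}^\lambda\mu$. The latter contains $({}^\lambda\mu)^V$, which maps onto $\mu^+$. This is absurd too, since $\pow(\kappa)^\lambda$ is equipotent with $\pow(\kappa)$.
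\end{proof}

\subsection{Symmetric extensions}
A \emph{symmetric system} $\tup{\PP,\sG,\sF}$ consists of a forcing, a group acting on it by automorphisms, and a filter of subgroups which is closed under conjugation. The action extends to names by $\pi\dot x=\{\tup{\pi p,\pi\dot y}\mid\tup{p,\dot y}\in\dot x\}$. A name is \emph{symmetric} if its stabiliser is in $\sF$. The interpretations of the hereditarily symmetric names by a generic filter form a transitive model of $\ZF$ which contains $V$ (see \cite[Chapter~15]{Jech}). For a set $Y$ of names, $Y^\bullet$ is the name $\{\tup{1,\dot y}\mid\dot y\in Y\}$, and similarly for ordered pairs. We say that $\dot y$ \emph{appears} in $\dot x$ if $\tup{p,\dot y}\in\dot x$ for some $p$.

\section{The local construction}
Fix an admissible function $F$. The letters $\kappa$ and $\gamma$ denote cardinals which are at least $\nu$.

\subsection{The first step: Cohen subsets}
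Let $\Lambda$ be the class consisting of $\nu$ and the successor cardinals above it. Its members are the \emph{levels}, and the members of $\Lambda\times\delta$ are the \emph{slots}. A \emph{frame} is a set of slots which has fewer than $\delta$ members on each level. The union of fewer than $\delta$ frames is a frame. For a frame $D$, we write $D_{\leq\gamma}$ and $D_{>\gamma}$ for its parts on the levels at most $\gamma$ and above $\gamma$.

Each slot $\tup{\mu,i}$ will hold a Cohen subset of $\mu$. Given a frame $D$, let $\CC(D)$ consist of the functions $c$ into $2$ such that:
\begin{enumerate}
\item $\dom c$ is a set of triples $\tup{\mu,i,\xi}$ with $\tup{\mu,i}\in D$ and $\xi<\mu$;
\item for every regular $\lambda\geq\nu$, fewer than $\lambda$ of these triples have $\mu\leq\lambda$.
\end{enumerate}
The order is reverse inclusion, and $c\restriction D'$ denotes the part of $c$ on the slots in $D'$. This is an Easton product which adds at most $\nu$ subsets to each level.

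\begin{lemma}\label{lem:easton}
Let $D$ be a frame, let $K$ be $V$-generic for $\CC(D)$, and let $K_{\leq\kappa}=K\cap\CC(D_{\leq\kappa})$.
\begin{enumerate}
\item If $\lambda\geq\nu$ is regular, then $|\CC(D_{\leq\lambda})|\leq\lambda$ and $\CC(D_{>\lambda})$ is $\lambda^+$-closed.
\item $V[K]$ has the same cardinals and cofinalities as $V$, and no new sequences of ordinals of length less than $\nu$.
\item In $V[K]$, every subset of $\kappa$ lies in $V[K_{\leq\kappa}]$, and $2^\kappa=\kappa^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
This is Easton's analysis. Item (1) follows from the definition and $\GCH$. Item (2) follows from (1), Easton's lemma and the $\nu$-closure of $\CC(D)$. For regular $\kappa$, so does (3), by counting nice names.

For singular $\kappa$, fix a cofinal sequence $\tup{\lambda_j\mid j<\cf\kappa}$ of regular cardinals above $\nu$, and let $\lambda=\max\{\nu,\cf\kappa\}$. If $x\subseteq\kappa$, then each $x\cap\lambda_j$ has a nice $\CC(D_{\leq\lambda_j})$-name, and there are at most $\kappa$ such names altogether. A sequence of names for the sets $x\cap\lambda_j$ lies in $V[K_{\leq\lambda}]$, so $x\in V[K_{\leq\kappa}]$. As $|\CC(D_{\leq\lambda})|\leq\lambda$, there are at most $(\kappa^\lambda)^V=\kappa^+$ such sequences.
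\end{proof}

\subsection{The second step: labelled threads}
Let $\Lambda_\kappa$ be the set of levels which are at most $\kappa$. A \emph{tail} of $\Lambda_\kappa$ is a non-empty final segment of it. Since $\sup\Lambda_\kappa=\kappa$, for every $\gamma<\kappa$ some tail of $\Lambda_\kappa$ lies above $\gamma$.

\begin{definition}
A \emph{thread of height $\kappa$} is a function $b\colon\Lambda_\kappa\to\delta$, which we regard as a frame. We write $\hgt b=\kappa$. The thread $b$ \emph{avoids} a frame $D$ if $\tup{\mu,b(\mu)}\notin D$ for all $\mu$ in some tail of $\Lambda_\kappa$.
\end{definition}

A thread which avoids two frames avoids their union, and a thread contained in $D$ does not avoid $D$.

We pause to explain the next definition. The Cohen sets along a thread of height $\kappa$ code a subset of $\kappa$, and we want to label such threads by ordinals below $F(\kappa)$. Labelling all of them generically would go wrong in two ways. The threads inside a single frame form a well-orderable family in the model, and their labels would collapse cardinals. Moreover, we could fix a tail and vary the part of the thread below some $\gamma<\kappa$, thereby mapping $\pow(\gamma)$ onto the labels meant for $\kappa$. Both problems disappear if each condition carries a frame and promises that all threads labelled later will avoid it. This takes the place of the disjointing functions of \cite{Morris}.

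\begin{definition}
The class forcing $\PP$ consists of the triples $p=\tup{E_p,c_p,f_p}$ such that:
\begin{enumerate}
\item $E_p$ is a frame and $c_p\in\CC(E_p)$;
\item $f_p$ is a function whose domain consists of fewer than $\delta$ threads, each contained in $E_p$, and $f_p(b)<F(\hgt b)$ for all $b\in\dom f_p$.
\end{enumerate}
The members of $\dom f_p$ are the \emph{threads of $p$}, and the pairs $\tup{\hgt b,f_p(b)}$ are its \emph{labels}. We write $p\subseteq q$ and $p\cup q$ for coordinatewise inclusion and union. We let $q\leq p$ if $p\subseteq q$ and every thread of $q$ which is not a thread of $p$ avoids $E_p$.
\end{definition}

This is a partial order with maximum $1=\tup{\varnothing,\varnothing,\varnothing}$. Any condition can be strengthened by enlarging its frame. If $c\in\CC(E_p)$ is compatible with $c_p$, we write $p\cup c$ for $\tup{E_p,c_p\cup c,f_p}$. Two facts are immediate from the definition, and we use them freely.
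\begin{itemize}
\item If $p\leq r$ and $q$ is a condition with $r\subseteq q\subseteq p$, then $q\leq r$.
\item If $p\leq q$ and $p\leq r$, then $q\cup r$ is a condition and $p\leq q\cup r\leq q,r$.
\end{itemize}

Say that a frame $D\subseteq E_p$ \emph{splits} $p$ if every thread of $p$ is either contained in $D$ or avoids $D$. In that case let
\[p\restriction D=\tup{D,\ c_p\restriction D,\ f_p\restriction\{b\mid b\subseteq D\}}.\]
This is a condition, and $p\leq p\restriction D$. There are three cases which we need.
\begin{enumerate}
\item[(a)] The frame $(E_p)_{\leq\gamma}$ splits $p$, since threads of height above $\gamma$ avoid it. We denote the restriction by $p\restriction\gamma$.
\item[(b)] If $p\leq r$, then $E_r$ splits $p$, and $p\restriction E_r=r\cup(c_p\restriction E_r)$.
\item[(c)] If $p\leq r$, then $E_r\cup(E_p)_{\leq\gamma}$ splits $p$, since a thread of $p$ which is neither a thread of $r$ nor of height at most $\gamma$ avoids both parts. The restriction is $r\cup(p\restriction\gamma)\cup(c_p\restriction E_r)$.
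\end{enumerate}

\begin{lemma}\label{lem:amalgamation}
Suppose that $D$ splits $p$, that $q\leq p\restriction D$, and that $E_q\cap E_p=D$. Then $p\cup q$ is a common extension of $p$ and $q$.
\end{lemma}
\begin{proof}
The functions $c_p$ and $c_q$ overlap only on $D$, where $c_q$ extends $c_p\restriction D$. Let $b$ be a thread of $q$ which is not a thread of $p\restriction D$. Then $b$ avoids $D$, so on a tail it lies in $E_q\setminus D$, and hence it avoids $E_p$. In particular, it is not a thread of $p$. In the same way, a thread of $p$ which is not a thread of $p\restriction D$ avoids $E_q$. Therefore $f_p\cup f_q$ is a function, and $p\cup q$ extends both conditions.
\end{proof}

Let $\PP_\gamma$ be the set of conditions $p$ with $p=p\restriction\gamma$. By Lemma~\ref{lem:amalgamation}, if $q\in\PP_\gamma$ and $q\leq p\restriction\gamma$, then $p\cup q$ extends $p$ and restricts to $q$. So $\PP$ is the increasing union of the complete subforcings $\PP_\gamma$, and $p\mapsto p\restriction\gamma$ is a projection.

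An \emph{automorphism} will mean a pair $\tup{\pi,\sigma}$, where $\pi$ assigns a permutation $\pi_\mu$ of $\delta$ to each level $\mu$, and $\sigma$ assigns a permutation $\sigma_\kappa$ of $F(\kappa)$ to each $\kappa$, with only a set of these permutations non-trivial. The first coordinate moves slots by $\tup{\mu,i}\mapsto\tup{\mu,\pi_\mu(i)}$, and with them frames, threads and the functions $c_p$. The second moves labels. Thus if $f_p(b)=t$, then the image of $p$ assigns the value $\sigma_{\hgt b}(t)$ to the thread $\pi b$. This action preserves the order and each $\PP_\gamma$. When one coordinate is trivial we omit it.

The next lemma is our version of the upwards homogeneity in \cite{Morris}. Note that it does not move any labels.

\begin{lemma}\label{lem:homogeneity}
If $D$ splits $p$ and $q\leq p\restriction D$, then there is a permutation of slots $\pi$ which fixes $D$ pointwise, such that $\pi q$ is compatible with $p$.
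\end{lemma}
\begin{proof}
On each level $E_p\cup E_q$ occupies fewer than $\delta$ of the $\delta$ slots. Let $\pi$ exchange the slots of $E_q\setminus D$ with unoccupied ones. Then $\pi$ fixes $p\restriction D$, so $\pi q\leq p\restriction D$, and $E_{\pi q}\cap E_p=D$. Apply Lemma~\ref{lem:amalgamation}.
\end{proof}

\begin{definition}
A \emph{support} is a pair $\tup{D,T}$, where $D$ is a frame and $T$ is a set of pairs $\tup{\kappa,t}$ with $t<F(\kappa)$, such that each section $T_\kappa$ has size less than $F(\kappa)$ and fewer than $\delta$ sections are non-empty. We let $\fix(D,T)$ consist of the automorphisms which fix $D$ and $T$ pointwise. If they all fix a name $\dot x$, we say that $\tup{D,T}$ \emph{supports} $\dot x$, and that $D$ is a \emph{frame for $\dot x$}.
\end{definition}

The image of a support under an automorphism is a support. Since $\cf F(\kappa)\geq\delta$, so is the union of fewer than $\delta$ supports. Let $\sG_\gamma$ be the group of automorphisms which are trivial above $\gamma$, and let $\sF_\gamma$ be generated by the groups $\fix(D,T)\cap\sG_\gamma$. Then $\tup{\PP_\gamma,\sG_\gamma,\sF_\gamma}$ is a symmetric system, and $\sF_\gamma$ is $\delta$-complete. We denote its class of hereditarily symmetric names by $\HS_\gamma$.

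The action of an automorphism on $\PP_\gamma$ depends only on its part up to $\gamma$. Hence a $\PP_\gamma$-name is symmetric exactly when it has a support, and in that case it has a frame which is contained in $\Lambda_\gamma\times\delta$. In particular the classes $\HS_\gamma$ increase with $\gamma$. Let $\HS$ be their union.

\section{Easton's theorem}
Let $G\subseteq\PP$ be a filter meeting all dense subclasses. Then $G_\gamma=G\cap\PP_\gamma$ is $V$-generic for $\PP_\gamma$, and it determines a symmetric extension $N_\gamma\models\ZF$. Our model is the increasing union
\[N=\bigcup_\gamma N_\gamma=\{\dot x^G\mid\dot x\in\HS\}.\]
We make no claim about $V[G]$, and the models $V[G_\gamma]$ may collapse cardinals.

For an atomic formula $\varphi$ with parameters in $\HS_\gamma$, let $p\forces\varphi$ mean that $p\restriction\gamma$ forces $\varphi$ in $\PP_\gamma$. This does not depend on $\gamma$. Extend $\forces$ to all formulas by the usual clauses, with quantifiers ranging over $\HS$. For each formula the relation is definable in $V$. The usual inductions show that $N\models\varphi$ if and only if some $p\in G$ forces $\varphi$, and that applying an automorphism to the condition and to the parameters preserves $\forces$.

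\begin{lemma}[The Restriction Lemma]\label{lem:restriction}
Suppose that $p\forces\varphi$, that $D$ splits $p$, and that $D$ is a frame for every parameter of $\varphi$. Then $p\restriction D\forces\varphi$.
\end{lemma}
\begin{proof}
Otherwise some $q\leq p\restriction D$ forces $\lnot\varphi$. The permutation $\pi$ given by Lemma~\ref{lem:homogeneity} fixes the parameters. So $\pi q$ forces $\lnot\varphi$, although it is compatible with $p$.
\end{proof}

For a frame $D$, let $K_D=\{c\in\CC(D)\mid\exists p\in G\ c\subseteq c_p\}$. By density, $K_D$ is $V$-generic for $\CC(D)$. If $D\subseteq\Lambda_\gamma\times\delta$, then it has the name
\[\dot K_D=\{\tup{p,\check c}\mid p\in\PP_\gamma,\ c\in\CC(D),\ c\subseteq c_p\},\]
which is supported by $\tup{D,\varnothing}$. So $V[K_D]\subseteq N_\gamma$. Note also that if $r\in G$ and $c\in K_{E_r}$, then $r\cup c\in G$.

\begin{proposition}\label{prop:ordinals}
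Every set of ordinals in $N$ lies in $V[K_D]$ for some frame $D$.
\end{proposition}
\begin{proof}
Let $\dot x\in\HS$ name a set of ordinals $x$, and take $r\in G$ such that $D=E_r$ is a frame for $\dot x$. By the Restriction Lemma and case (b), $\xi\in x$ if and only if there is $c\in K_D$ such that $r\cup c\forces\check\xi\in\dot x$.
\end{proof}

\subsection{The axioms}
Being an increasing union of transitive models of $\ZF$, the class $N$ satisfies Extensionality, Foundation, Pairing, Union and Infinity. The use of a restriction lemma for the remaining axioms goes back at least to Gitik \cite{Gitik}.

\begin{proposition}\label{prop:collection}
$N$ satisfies Separation and Collection.
\end{proposition}
\begin{proof}
Let $x=\dot x^G$, and choose $\gamma$ so that $\dot x$ and the parameters of a formula $\varphi$ are in $\HS_\gamma$. By the Restriction Lemma and case (a), a true statement whose parameters have frames inside $\Lambda_\gamma\times\delta$ is forced by a condition in $G_\gamma$. Hence
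\[\{\tup{p,\dot z}\mid p\in\PP_\gamma,\ \dot z\text{ appears in }\dot x,\ p\forces\dot z\in\dot x\land\varphi(\dot z)\}\]
is a name for $\{z\in x\mid N\models\varphi(z)\}$. It is fixed by every automorphism which fixes $\dot x$ and the parameters, so it is in $\HS_\gamma$.

For a cardinal $\eta\geq\nu$, let $\dot W_\eta=Y^\bullet$, where $Y$ is the set of names in $\HS_\eta$ whose name rank is less than $\eta$. All automorphisms fix $\dot W_\eta$, and the sets $W_\eta=\dot W_\eta^G$ increase and exhaust $N$. Suppose that $N\models\forall z\in x\,\exists w\,\varphi(z,w)$. If $\dot z$ appears in $\dot x$ and $\dot z^G\in x$, then for some $\eta$ the statement $\exists w\in\dot W_\eta\,\varphi(\dot z,w)$ is true. It is therefore forced by some $p\in G_\gamma$. There is only a set of pairs $\tup{p,\dot z}$ with $p\in\PP_\gamma$ and $\dot z$ appearing in $\dot x$. By Replacement in $V$, some $\eta^*$ bounds the least suitable $\eta$ for all those pairs which have one. Then $W_{\eta^*}$ contains a witness for every $z\in x$.
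\end{proof}

\begin{proposition}\label{prop:power}
For every $x\in N$ there is $\lambda$ such that all subsets of $x$ in $N$ belong to $N_\lambda$. Consequently $N\models\ZF$.
\end{proposition}
\begin{proof}
Let $\dot x\in\HS_\gamma$ be a name for $x$, and let $Z$ be the set of names which appear in it. Choose a regular $\lambda\geq\gamma+|\PP_\gamma|+|Z|$. Suppose that $\dot y\in\HS$ names a set $y\subseteq x$, and take $r\in G$ such that $E=E_r$ is a frame for $\dot y$.

For each $a=\tup{d,c,\dot z}\in\PP_\gamma\times\CC(E_{\leq\lambda})\times Z$, let $O_a$ be the set of $e\in\CC(E_{>\lambda})$ such that $e$ extends $c_r\restriction E_{>\lambda}$, and $r\cup d\cup c\cup e$ is a condition forcing $\dot z\in\dot y$. These sets are open, there are at most $\lambda$ of them, and $\CC(E_{>\lambda})$ is $\lambda^+$-closed. So there is $e\in K_{E_{>\lambda}}$ extending $c_r\restriction E_{>\lambda}$ which, for every $a$, either belongs to $O_a$ or has no extension in $O_a$. Let $r'=r\cup e\in G$, and define
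\[\dot y'=\{\tup{q,\dot z}\in\PP_\lambda\times Z\mid r'\cup q\text{ is a condition forcing }\dot z\in\dot y\}.\]
Any automorphism which fixes $\dot x$ and $\dot y$, and fixes $E$ and the labels of $r$ pointwise, also fixes $\dot y'$. Thus $\dot y'\in\HS_\lambda$. If $q\in G$, then $r'\cup q\in G$, so $(\dot y')^G\subseteq y$.

Conversely, suppose that $\dot z\in Z$ and $\dot z^G\in y$. Take $p\leq r'$ in $G$ which forces $\dot z\in\dot y$, such that $(E_p)_{\leq\gamma}$ is a frame for $\dot z$. By the Restriction Lemma and case (c), $r\cup(p\restriction\gamma)\cup(c_p\restriction E)$ forces $\dot z\in\dot y$. In other words, $c_p\restriction E_{>\lambda}\in O_a$ for $a=\tup{p\restriction\gamma,c_p\restriction E_{\leq\lambda},\dot z}$. Since $c_p\restriction E_{>\lambda}$ extends $e$, we get $e\in O_a$. So
\[s=r'\cup(p\restriction\gamma)\cup(c_p\restriction E_{\leq\lambda})\]
forces $\dot z\in\dot y$. As $p\leq s$ and $s\subseteq r'\cup(p\restriction\lambda)\subseteq p$, the condition $r'\cup(p\restriction\lambda)$ extends $s$. Therefore $\tup{p\restriction\lambda,\dot z}\in\dot y'$, and $y=(\dot y')^G\in N_\lambda$.

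The power set of $x$ in $N_\lambda$ is now its power set in $N$. Together with Proposition~\ref{prop:collection} this gives $\ZF$.
\end{proof}

\subsection{The values of $\theta$}
\begin{proposition}\label{prop:lower}
In $N$, $\pow(\kappa)$ can be mapped onto every non-zero $\alpha<F(\kappa)$.
\end{proposition}
\begin{proof}
For a thread $b$ of height $\kappa$, let
\[\dot x_b=\{\tup{p,\tup{\check\mu,\check\xi}^\bullet}\mid p\in\PP_\kappa,\ \mu\in\Lambda_\kappa,\ c_p(\mu,b(\mu),\xi)=1\}.\]
This names a subset of $(\kappa+1)\times\kappa$. The automorphism $\tup{\pi,\sigma}$ maps it to $\dot x_{\pi b}$, so it is in $\HS_\kappa$. By density, different threads give different sets. Define
\[\dot g=\{\tup{p,\tup{\dot x_b,\check t}^\bullet}\mid p\in\PP_\kappa,\ b\in\dom f_p,\ \hgt b=\kappa,\ f_p(b)=t<\alpha\}.\]
This name is supported by $\tup{\varnothing,\{\kappa\}\times\alpha}$, and $\dot g^G$ is a partial function from $\pow((\kappa+1)\times\kappa)$ to $\alpha$. Given any $p$ and $t<\alpha$, there is a thread of height $\kappa$ which is disjoint from $E_p$, and we can extend $p$ by adding this thread with the value $t$. So $\dot g^G$ is onto $\alpha$.
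\end{proof}

\begin{proposition}\label{prop:upper}
In $N$, $\pow(\kappa)$ cannot be mapped onto $F(\kappa)$.
\end{proposition}
\begin{proof}
Let $\dot g\in\HS$ name a function $g\colon\pow(\kappa)^N\to F(\kappa)$. Take $r\in G$ and $T$ such that $\tup{E,T}$ supports $\dot g$, where $E=E_r$. Enlarging $T$, we may assume that it contains the labels of $r$. We will cover the range of $g$ by a small set in $V[K_E]$.

We first list the subsets of $\kappa$. As $\delta\leq\kappa^+$, there are at most $\kappa^+$ frames $D\subseteq\Lambda_\kappa\times\delta$. By Lemma~\ref{lem:easton}(3), for each of them we can fix $\kappa^+$ many $\CC(D)$-names whose interpretations exhaust the subsets of $\kappa$ in any $\CC(D)$-extension. Let $I\in V$ be the set of pairs $\tup{D,\tau}$ where $\tau$ is one of the names fixed for $D$. Then $|I|\leq\kappa^+$. By Proposition~\ref{prop:ordinals} and Lemma~\ref{lem:easton}(3), every subset of $\kappa$ in $N$ is $\tau^{K_D}$ for some $\tup{D,\tau}\in I$.

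Next we list the relevant conditions. For each $\kappa'$ with $\nu\leq\kappa'\leq\kappa$, choose $R_{\kappa'}\subseteq F(\kappa')\setminus T_{\kappa'}$ of size $\delta$. Let $J$ be the set of $d\in\PP_\kappa$ such that every label $\tup{\kappa',t}$ of $d$ has $t\in T_{\kappa'}\cup R_{\kappa'}$. Put
\[\rho=\kappa^++\sum_{\kappa'\leq\kappa}|T_{\kappa'}|.\]
Fewer than $\delta$ of the sets $T_{\kappa'}$ are non-empty, each of those in the sum has size less than $F(\kappa')\leq F(\kappa)$, and $\cf F(\kappa)\geq\delta$. Thus $\rho<F(\kappa)$. For $d\in J$ there are at most $\kappa^+$ possibilities for $E_d$ and $c_d$. There are at most $\kappa^+$ threads of height at most $\kappa$, so there are at most $\rho^{<\delta}$ possibilities for $f_d$. Hence $|I\times J|\leq\rho^{<\delta}<F(\kappa)$.

Let $\varphi(D,\tau,\beta)$ be the statement that $\dot g$ is a function which maps the interpretation of $\check\tau$ by $\dot K_D$ to $\check\beta$. In $V[K_E]$ define a partial function $h$ from $I\times J$ to $F(\kappa)$ by
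\[h(D,\tau,d)=\beta\iff\exists c\in K_E\ \bigl(r\cup d\cup c\text{ is a condition forcing }\varphi(D,\tau,\beta)\bigr).\]
If $c$ and $c'$ are witnesses for the same argument, then $r\cup d\cup c\cup c'$ extends both of the resulting conditions. So $h$ is well defined.

We claim that $\rng g\subseteq\rng h$. Suppose that $g(\tau^{K_D})=\beta$, where $\tup{D,\tau}\in I$. Take $p\leq r$ in $G$ which forces $\varphi(D,\tau,\beta)$ and has $D\subseteq E_p$. Then $E\cup(E_p)_{\leq\kappa}$ is a frame for all the parameters. By the Restriction Lemma and case (c),
\[r\cup(p\restriction\kappa)\cup(c_p\restriction E)\forces\varphi(D,\tau,\beta).\]
Since $p$ has fewer than $\delta$ labels, there is a permutation of labels $\sigma$ which fixes $T$ pointwise and has $d=\sigma(p\restriction\kappa)\in J$. It fixes $r$, $\dot g$ and $\dot K_D$, and it does not affect Cohen conditions. So $r\cup d\cup(c_p\restriction E)$ forces $\varphi(D,\tau,\beta)$, and $h(D,\tau,d)=\beta$.

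Finally, $V[K_E]$ is a model of $\ZFC$ in which $F(\kappa)$ is a cardinal and $|\rng h|<F(\kappa)$. Therefore $g$ is not onto.
\end{proof}

\begin{theorem}\label{thm:values}
$N$ is a model of $\ZF$ with the same cardinals and cofinalities as $V$, and with no new sequences of ordinals of length less than $\nu$. For every $\kappa\geq\nu$, it satisfies that $\theta(\kappa)=F(\kappa)$ and that $\kappa^{++}$ does not inject into $\pow(\kappa)$.
\end{theorem}
\begin{proof}
Functions between ordinals, and well-ordered sequences of subsets of $\kappa$, are coded by sets of ordinals. So the theorem follows from Lemma~\ref{lem:easton} and Propositions~\ref{prop:ordinals}, \ref{prop:power}, \ref{prop:lower} and~\ref{prop:upper}.
\end{proof}

\section{Keeping Dependent Choice}
It remains to use the completeness of the filters. The argument is the one from \cite{DC}, with a small addition to deal with the lowest level.

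\begin{lemma}\label{lem:closure}
$N_\gamma$ is closed under sequences of length less than $\delta$ in $V[G_\gamma]$.
\end{lemma}
\begin{proof}
Let $s\in V[G_\gamma]$ be such a sequence. Using choice in $V[G_\gamma]$, pick a sequence $t$ of names in $\HS_\gamma$ with $t(i)^G=s(i)$ for all $i$. We claim that $t\in N_\gamma$, and that $\rng t\subseteq Y$ for some $Y\subseteq\HS_\gamma$ in $V$ of size less than $\delta$.

The union of a descending sequence of fewer than $\delta$ pairs $\tup{E_p,f_p}$ is a lower bound for it. The same holds for the parts of the functions $c_p$ on the levels which are at least $\delta$. So if $\delta=\nu$, then $\PP_\gamma$ is $\delta$-closed and $t\in V$.

If $\delta=\nu^+$, then $\PP_\gamma$ is dense in the product of $\Add(\nu,\delta)$, which accounts for the Cohen sets on level $\nu$, with a $\delta$-closed forcing. The first factor is $\delta$-c.c. By Easton's lemma $t$ lies in the extension by this factor, where it has a name involving at most $\nu$ conditions and at most $\nu$ possible values. This gives $Y$, and shows that $t\in V[K_D]\subseteq N_\gamma$ for some frame $D\subseteq\{\nu\}\times\delta$.

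As $\sF_\gamma$ is $\delta$-complete, the function $\dot y\mapsto\dot y^G$ on $Y$ belongs to $N_\gamma$. Its composition with $t$ is $s$.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $V\models\ZFC+\GCH$, that $\nu$ is regular, and that $\delta\in\{\nu,\nu^+\}$. For every admissible $F$ there is an extension $N$ of $V$ such that:
\begin{enumerate}
\item $N\models\ZF+\DC_{<\delta}$;
\item $N$ has the same cardinals and cofinalities as $V$, and the same sequences of ordinals of length less than $\nu$;
\item $\theta^N(\kappa)=F(\kappa)$ for every cardinal $\kappa\geq\nu$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:values}, only $\DC_{<\delta}$ is left. Let $\lambda<\delta$, and suppose that $X$ and $R$ satisfy the hypothesis of $\DC_\lambda$ in $N$. Choose $\gamma$ with $X,R\in N_\gamma$. In $V[G_\gamma]$, well-order $X$ and build the required sequence by recursion. By Lemma~\ref{lem:closure} each initial segment lies in $N_\gamma$, so the recursion can continue, and the whole sequence lies in $N_\gamma$ as well.
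\end{proof}

With $\nu=\omega$ and $\delta=\omega_1$, this and Proposition~\ref{prop:necessary} prove the theorem from the introduction. With $\nu=\delta=\omega$ the restrictions on cofinalities are vacuous, and we recover the theorem of \cite{FK1}. With $\nu=\delta=\omega_1$ no countable sets of ordinals are added, so $\AX$ holds. This extends the theorem of \cite{FK2} from a set of cardinals to all uncountable ones.

\begin{corollary}
Assume $\ZFC+\GCH$. Let $F$ be a non-decreasing class function from the uncountable cardinals to the cardinals with $F(\kappa)\geq\kappa^{++}$, such that no value has countable cofinality or is the successor of a cardinal of countable cofinality. Then there is a cofinality-preserving extension satisfying $\ZF+\DC+\AX$ in which $\theta(\kappa)=F(\kappa)$ for every uncountable $\kappa$.\qed
\end{corollary}

For example, take $F(\kappa)=\kappa^{+++}$ when $\kappa$ is singular of uncountable cofinality, and $F(\kappa)=\kappa^{++}$ otherwise. Then $\ZF+\DC+\AX$ holds and all successor cardinals are regular, yet the analogue of Silver's theorem for $\theta$ fails at every cardinal to which it could apply.

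\section{Can even more choice be kept?}
Theorem~\ref{thm:main} allows any fixed amount of Dependent Choice, provided that we begin high enough. It cannot allow choice for all well-ordered families, as the following easy observation shows.

\begin{proposition}
Assume $\ZF$ and that every well-ordered family of non-empty sets has a choice function. If $\kappa$ is singular of uncountable cofinality and $\theta(\mu)=\mu^{++}$ for all infinite cardinals $\mu<\kappa$, then $\theta(\kappa)=\kappa^{++}$.
\end{proposition}
\begin{proof}
Otherwise we can choose an injection from $\kappa^{++}$ into $\pow(\kappa)$. Choose also a bijection between $\alpha$ and $|\alpha|$ for each $\alpha<\kappa^{++}$, and a cofinal subset of $\kappa$ of order type $\cf\kappa$. Let $x$ be a set of ordinals coding all of these. Then $L[x]$ computes $\cf\kappa$ and the cardinals up to $\kappa^{++}$ correctly. It satisfies $\GCH$ below $\kappa$ and $2^\kappa\geq\kappa^{++}$, which contradicts Silver's theorem.
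\end{proof}

Our theorem does not control the cardinals below $\nu$, where $\GCH$ continues to hold.

\begin{question}
For $\delta>\omega_1$, which functions on \emph{all} the infinite cardinals can be realised as $\theta$ in a cofinality-preserving extension of $L$ satisfying $\ZF+\DC_{<\delta}$?
\end{question}

Principles of a different kind may behave differently. Our proof of homogeneity permutes slots and labels freely, and it is not clear how much of it survives when additional structure has to be respected.

\begin{question}
Does the theorem from the introduction remain true if the extension is also required to satisfy the Boolean Prime Ideal Theorem?
\end{question}

\end{document}
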